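\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\D}{{\rm D}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\Geo}{{\rm Stab}^{\rm geo}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\GL}{\widetilde{\rm GL}_2^+(\mathbb R)}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kt}{{\mathcal T}}
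\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{Geometric stability conditions with the same central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bridgeland stability condition is geometric if all skyscraper sheaves are
stable of the same phase. On surfaces and on products of curves of positive
genus, this phase and the central charge determine the stability condition.
We prove that on $\PP^n$, for every $n\geq3$, infinitely many geometric
stability conditions share these data, all in one connected component of the
geometric locus. In every dimension at least four we also construct such
infinite families on a smooth model of any given variety, and on a compact
Calabi--Yau manifold.
\end{abstract}

\maketitle

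\section{Introduction}\label{sec:intro}

A stability condition in the sense of Bridgeland \cite{Br1} consists of a
linear datum, the central charge, and a categorical one, the slicing. The
first determines the second locally. Globally it does not, as one sees by
applying the square of a spherical twist on a K3 surface. The ambiguity
disappears in this example if one considers only \emph{geometric} stability
conditions, those for which all the skyscraper sheaves $\ko_x$ are stable of
the same phase (\cite[Sect.\ 10]{Br2}). This fact is a basic step in the
description of the stability manifold of a K3 surface.

Let $X$ be a smooth projective variety with numerical Grothendieck group
$\kn(X)$, and let $\Geo(X)$ be its space of geometric stability conditions.
This space is now known to be non-empty (\cite{Li,LLL,Ch}), and one would like
to describe it through the map
\begin{equation}\label{eq:map}
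\Geo(X)\longrightarrow\Hom(\kn(X),\CC)\times\RR,\qquad
\sigma=(Z,\kp)\longmapsto(Z,\phi_\sigma(\ko_x)).
\end{equation}
The first question is whether \eqref{eq:map} is injective. The answer is
positive for all surfaces (\cite[Sect.\ 5]{De}), for abelian threefolds of
Picard rank one (\cite{FLZ}), and for products of any number of curves of
positive genus (\cite[Thm.\ 1.1]{LMPSZ}). The last result reduces the
invariance of a stability condition to that of its central charge, and in
this way it enters Li's existence proof \cite{Li}. For $\PP^3$, injectivity
would follow from the description of $\Geo(\PP^3)$ expected by Wu and Zhang
\cite[Sect.\ 5]{WZ}.

In this paper we answer the question in the negative in every dimension
greater than two. In fact, the fibres of \eqref{eq:map} need not be finite.

\begin{thm}\label{thm:main1}
Let $X$ be a smooth projective variety of dimension $n\geq3$ with a full
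exceptional collection of $n+1$ sheaves, one of which is a line bundle. Then
some connected component of $\Geo(X)$ contains infinitely many stability
conditions with the same central charge and the same phase of skyscraper
sheaves.
\end{thm}

The theorem applies to $\PP^n$, to odd-dimensional quadrics and to the Fano
threefolds $V_5$ and $V_{22}$. For $\PP^3$ the central charge is written down
in Example \ref{ex:P3}, and it follows that the expectation of \cite{WZ} does
not hold.

The role of the dimension is easy to explain. The phase of a stable vector
bundle is confined by the stability of points to an open interval of length
$n$. When $n\geq3$, this interval contains phases which differ by $2$, and the
central charge cannot distinguish them. To pass from one to the other, we make
the bundle very light and turn its central charge around the origin; see
\cite{BPPW} for the general theory of such nearly massless objects. Infinitely
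many sheets are obtained from a sequence of exceptional bundles whose central
charges tend to zero as fast as their classes grow. Exceptional collections
have been used to make skyscraper sheaves stable by several authors, see for
instance \cite{BP,Zu,KRZ}. What is new here is that one central charge serves
infinitely many collections.

The phenomenon is not special to Fano varieties. From dimension four on, no
birational hypothesis excludes it.

\begin{thm}\label{thm:main2}
Every smooth projective variety of dimension at least $4$ becomes, after two
blow-ups with smooth centres, a variety for which \eqref{eq:map} has an
infinite fibre.
\end{thm}

It is not excluded by the triviality of the canonical bundle either.

\begin{thm}\label{thm:main3}
Let $n\geq2$ and let $Y$ be a general Calabi--Yau Weierstrass fibration over
$\PP^1\times\PP^n$, so that $\dim Y=n+2$. Then the map \eqref{eq:map} for $Y$
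has a fibre which meets infinitely many orbits of the group of
autoequivalences of $\Db(Y)$.
\end{thm}

Both results come from one construction, Theorem \ref{thm:contr}, concerning a
morphism $\pi:Y\to X$ which contracts a $\PP^1$-bundle over $\PP^n$. We
transport hearts from $\PP^n$ to the kernel of $\pi_*$ by a lemma of Macr\`\i,
Mehrotra and Stellari \cite{MMS}, and glue them to a stability condition on
$X$. The main point is an estimate which is uniform over our infinite set of
hearts. It rests on the mass-Hom bound proved in \cite{LLL}. Related
constructions are the gluing of Collins and Polishchuk \cite{CP} and the work
of Chou \cite{Chou}, who lifts stability conditions to weak stability
conditions on resolutions and blow-ups.

Our results do not decide whether \eqref{eq:map} is injective for Calabi--Yau
threefolds or for varieties with ample canonical bundle.

\medskip

Section \ref{sec:hearts} collects the background and constructs the sequence
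of hearts on which everything else depends. Theorem \ref{thm:main1} is proved
in Section \ref{sec:Pn}, and Theorems \ref{thm:main2} and \ref{thm:main3} in
Section \ref{sec:contr}.

We work over $\CC$. Functors between derived categories are derived, and
$\Hom^r(A,B)$ stands for $\Hom(A,B[r])$.

\section{Exceptional collections and their hearts}\label{sec:hearts}

After fixing the notation, we show that infinitely many hearts defined by
exceptional collections can lie in one half-space of the Grothendieck group.

\subsection{Stability conditions}\label{subsec:stab}

Let $X$ be a projective variety, possibly singular. We denote by $\kn(X)$ the
quotient of $K(\Db(X))$ by the kernel of the Euler pairing with perfect
complexes. It is a lattice of finite rank, and we fix a norm on
$\kn(X)\otimes\RR$. Set $\HH=\{z\in\CC:\im z>0\}\cup\RR_{<0}$.

A \emph{stability condition} is a pair $\sigma=(Z,\ka)$, where $\ka$ is the
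heart of a bounded $t$-structure on $\Db(X)$ and $Z:\kn(X)\to\CC$ is a
homomorphism sending the non-zero objects of $\ka$ to $\HH$. One requires
Harder--Narasimhan (HN) filtrations to exist, and the \emph{support property}
$\|[F]\|\leq C|Z(F)|$ to hold for all semistable $F$. We write $\kp$ for the
associated slicing. The \emph{mass} $m(F)$ of an object is the sum of the
numbers $|Z(F_i)|$ over its HN-factors $F_i$.

Two standard criteria will be used. First, if $\ka$ has finite length and
finitely many simple objects, whose classes form a basis of $\kn(X)$, then
every $Z$ sending these objects to $\HH$ defines a stability condition, which
depends continuously on $Z$. Second, for any $\ka$ and any $Z$ sending its
non-zero objects to $\HH$, an object $F\in\ka$ has an HN-filtration as soon as
\begin{equation}\label{eq:HN}
\{Z(F'):F'\subseteq F,\ \re Z(F')\leq c\}\ \text{ is finite for every }c\in\RR
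\end{equation}
(see \cite[Prop.\ 3.3]{Bay}).

The following existence theorem is needed only in Section \ref{sec:contr}.
The inequality in it is the \emph{mass-Hom bound} introduced in \cite{HLR}.

\begin{thm}[{\cite[Thms.\ 1.1, 1.3]{LLL}, \cite[Cor.\ B]{Ch}}]\label{thm:exist}
Every projective variety $X$ has a geometric stability condition with the
following property: for each perfect complex $A$ there is a constant $C_A$
such that $\dim\Hom(A,G)\leq C_A\,m(G)$ for all $G\in\Db(X)$.
\end{thm}

\subsection{Mutations and skyscraper sheaves}\label{subsec:mut}

For the rest of this section $X$ is smooth of dimension $n\geq2$. By a
\emph{collection} we mean a full exceptional collection
$\EE=(E_0,\ldots,E_n)$ consisting of $n+1$ coherent sheaves. The left and right
mutations of an adjacent pair $(E,F)$ replace it by $(L_EF,E)$ and $(F,R_FE)$,
where the new objects are defined by the triangles
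\[
L_EF\to\RHom(E,F)\otimes E\to F,\qquad E\to\RHom(E,F)^\vee\otimes F\to R_FE .
\]

\begin{thm}[\cite{Bo,BoP,Pos}]\label{thm:BP}
The members of a collection are locally free and satisfy $\Hom^r(E_i,E_j)=0$
for $r\neq0$. Every mutation of a collection is again a collection.
\end{thm}

Put $S_i=E_i[n-i]$. Then
\begin{equation}\label{eq:ext}
\Hom^r(S_i,S_j)=0\quad\text{unless}\quad r=j-i\geq0 .
\end{equation}
By \cite[Lemma 3.14]{Ma}, the extension closure $\ka(\EE)$ of $S_0,\ldots,S_n$
is the heart of a bounded $t$-structure. It has finite length and the $S_i$
are its simple objects. Their classes form a basis of $K(\Db(X))=\kn(X)$.

\begin{lem}\label{lem:points}
Every skyscraper sheaf $\ko_x$ belongs to $\ka(\EE)$. Its simple subobjects
are isomorphic to $S_n$ and its simple quotients to $S_0$. The multiplicity of
$S_n$ in $\ko_x$ is the rank of $E_n$.
\end{lem}

\begin{proof}
Since $E_i$ is locally free, $\Hom^r(S_i,\ko_x)$ vanishes unless $r=n-i$, and
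$\Hom^r(\ko_x,S_i)$ vanishes unless $r=i$. In particular both vanish for
$r<0$, so that $\ko_x\in\ka(\EE)$. The case $r=0$ gives the second assertion.
Finally $\chi(E_n,S_i)$ is $1$ for $i=n$ and $0$ otherwise, so the
multiplicity of $S_n$ is $\chi(E_n,\ko_x)$.
\end{proof}

\subsection{Infinitely many hearts in one half-space}\label{subsec:seq}

Fix a collection $\EE$. Successive mutations of the pair
$(F_0,F_1)=(E_0,E_1)$ give vector bundles $F_k$, $k\in\ZZ$, such that
$F_{k+2}=R_{F_{k+1}}F_k$ and $(F_k,F_{k+1},E_2,\ldots,E_n)$ is a collection.
One further mutation gives the collections
\[
\EE_k=(F_k,\,G_k,\,F_{k+1},\,E_3,\ldots,E_n),\qquad G_k=L_{F_{k+1}}E_2 .
\]
We write $\ka_k=\ka(\EE_k)$. The simple objects of $\ka_k$ are
\[
F_k[n],\qquad G_k[n-1],\qquad F_{k+1}[n-2],\qquad E_i[n-i]\quad(3\leq i\leq n).
\]

\begin{prop}\label{prop:lambda}
The hearts $\ka_k$, $k\geq0$, are pairwise distinct, and there is a
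homomorphism $\lambda:\kn(X)\to\RR$ which is positive on the non-zero objects
of all of them.
\end{prop}

\begin{proof}
The triangle defining $F_{k+2}$ shows that $a=\dim\Hom(F_k,F_{k+1})$ does not
depend on $k$ and that
\begin{equation}\label{eq:rec}
[F_{k+2}]=a[F_{k+1}]-[F_k].
\end{equation}
If $a=0$ or $a=1$, then $[F_2]$ or $[F_3]$ equals $-[F_0]$. This is impossible
because ranks are positive, so $a\geq2$. The coefficient of $[F_1]$ in $[F_k]$
is then strictly increasing for $k\geq0$. As $F_k[n]$ is the only simple object
of $\ka_k$ placed in degree $-n$, the hearts are distinct.

Let $\mu\geq1$ be defined by $\mu+\mu^{-1}=a$. The integers
$h_k=\dim\Hom(F_k,E_2)=\chi(F_k,E_2)$ satisfy the recurrence \eqref{eq:rec}.
If $a>2$, this gives $h_k=O(\mu^k)$ for $k\geq0$. If $a=2$, then $h_k$ is a
non-negative affine function of $k\in\ZZ$, hence constant. In both cases we can
choose a real number
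\[
c>\sup_{k\geq1}h_k\mu^{-k}.
\]
Define $\lambda$ on a basis by
\[
\lambda(E_0[n])=1,\quad\lambda(E_1[n])=\mu^{-1},\quad\lambda(E_2[n])=c,\quad
\lambda(E_i[n-i])=1\ \ (i\geq3).
\]
By \eqref{eq:rec} we have $\lambda(F_k[n])=\mu^{-k}$ for all $k$. Since
$[G_k]=h_{k+1}[F_{k+1}]-[E_2]$, the values of $\lambda$ on the first three
simple objects of $\ka_k$ are
\begin{equation}\label{eq:values}
\mu^{-k},\qquad c-h_{k+1}\mu^{-k-1},\qquad\mu^{-k-1}.
\end{equation}
They are positive for $k\geq0$.
\end{proof}

Let $H^r_k$ be the cohomology functors of the $t$-structure with heart $\ka_k$.
For $A\in\Db(X)$ put
\begin{equation}\label{eq:ell}
\ell_k(A)=\sum_r\lambda(H^r_k(A)).
\end{equation}
This function is invariant under shifts, and the long exact cohomology sequence
shows that it is subadditive on exact triangles.

\begin{lem}\label{lem:uniform}
Let $X=\PP^n$ and $\EE=(\ko(-n),\ldots,\ko)$. Then
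$\sup_{k\geq0}\ell_k(A)<\infty$ for each $A\in\Db(\PP^n)$.
\end{lem}

\begin{proof}
By subadditivity we may assume that $A=E_i$. For $i\geq3$ we have
$\ell_k(E_i)=1$. The triangle defining $G_k$ and \eqref{eq:values} give
$\ell_k(E_2)\leq c$.

Let $i\in\{0,1\}$. Then $E_i$ lies in the triangulated category generated by
$F_k$ and $F_{k+1}$. This category has a heart with simple objects $F_k[1]$ and
$F_{k+1}$, between which $\Hom^r$ vanishes for $r\geq2$. So each of its objects
is the direct sum of its shifted cohomology objects, and the indecomposable
object $E_i$ lies in a shift of this heart. If
$[E_i]=\alpha_k[F_k]+\beta_k[F_{k+1}]$, it follows that $E_i$ is an iterated
extension of $|\alpha_k|$ shifts of $F_k$ and $|\beta_k|$ shifts of $F_{k+1}$.
Hence
\[
\ell_k(E_i)\leq|\alpha_k|\mu^{-k}+|\beta_k|\mu^{-k-1}.
\]
Here $a=n+1>2$, so \eqref{eq:rec} gives $\alpha_k,\beta_k=O(\mu^k)$.
\end{proof}

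\section{Projective spaces and related Fano varieties}\label{sec:Pn}

This section contains the proof of Theorem \ref{thm:main1}. We first attach a
connected family of geometric stability conditions to each collection ending
with a line bundle, and then compare these families under mutation.

\subsection{A connected set of geometric stability conditions}

Let $\EE$ be a collection such that $E_n$ is a line bundle. Write
$[\ko_x]=\sum d_i[S_i]$, so that $d_n=1$ by Lemma \ref{lem:points}. Let
$U(\EE)$ be the set of stability conditions $(Z,\ka(\EE))$ such that
$\im Z(\ko_x)>0$ and the numbers $\theta_i=\im(Z(S_i)/Z(\ko_x))$ satisfy
\begin{equation}\label{eq:theta}
\theta_0+\sum_{0<i<n}d_i\min(\theta_i,0)>0 .
\end{equation}

\begin{lem}\label{lem:U}
The set $U(\EE)$ is a connected subset of $\Geo(X)$.
\end{lem}

\begin{proof}
Let $Q$ be a non-zero proper quotient of $\ko_x$ in $\ka(\EE)$, of class
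$\sum q_i[S_i]$ with $0\leq q_i\leq d_i$. By Lemma \ref{lem:points} the kernel
of $\ko_x\to Q$ contains $S_n$, so $q_n=0$. By the same lemma $Q$ surjects onto
$S_0$, so $q_0\geq1$. Now \eqref{eq:theta} gives $\im(Z(Q)/Z(\ko_x))>0$, that
is $\phi(Q)>\phi(\ko_x)$. Thus $\ko_x$ is stable, and its phase does not depend
on $x$.

Consider the connected subgroup of ${\rm GL}_2^+(\RR)$ which fixes the real
axis pointwise. It acts transitively on the upper half-plane, and it preserves
$U(\EE)$ because it multiplies the $\theta_i$ by a common positive factor. It
is therefore enough to look at the part of $U(\EE)$ where $Z(\ko_x)=\ii$. There
$\theta_i=-\re Z(S_i)$, and all the conditions on $Z$ are convex.
\end{proof}

The next proof uses the familiar correspondence between mutations and tilts at
simple objects (see \cite{Br3,Ma}). We perform the tilt while the simple object
is light, which keeps the skyscraper sheaves stable.

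\begin{prop}\label{prop:conn}
Let $\EE'$ be obtained from $\EE$ by mutating the pair $(E_{j-1},E_j)$, where
$1\leq j\leq n-1$. Then $U(\EE)$ and $U(\EE')$ lie in the same connected
component of $\Geo(X)$.
\end{prop}

\begin{proof}
By symmetry we may assume that the mutation is a right one. In the list of
simple objects of $\ka(\EE')$, the pair $S_{j-1},S_j$ is then replaced by
$S_j[1]$ and $S'=(R_{E_j}E_{j-1})[n-j]$. We have $\Hom(S',S_j)=0$ and a triangle
$S_j^{\oplus b}\to S'\to S_{j-1}$, with $b=\dim\Hom(E_{j-1},E_j)$. In
particular $S'\in\ka(\EE)$.

For small $\epsilon>0$ define $\sigma=(Z,\ka(\EE))$ by
\begin{gather*}
Z(S_j)=\epsilon+\epsilon^2\ii,\qquad Z(S_i)=-1+\ii\quad(i\neq j,n),\\
\im Z(S_n)=1,\qquad\re Z(\ko_x)=0 .
\end{gather*}
Up to a common positive factor, $\theta_j=-\epsilon$ and $\theta_i=1$ for the
other $i<n$. Since $j\neq0$, we have $\sigma\in U(\EE)$.

The phase $\eta$ of $S_j$ is smaller than the phases of the other simple
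objects. Hence $\kp((0,\eta])$ consists of the direct sums of copies of $S_j$.
The heart $\kp((\eta,\eta+1])$ therefore contains $S_j[1]$ and all objects of
$\ka(\EE)$ without non-zero maps to $S_j$. So it contains $\ka(\EE')$, and the
two hearts coincide.

Let $\sigma'$ be obtained from $\sigma$ by subtracting $\eta$ from all phases.
Its heart is $\ka(\EE')$ and $\ko_x$ has phase $1/2-\eta$. Up to a positive
factor, each of its numbers $\theta'_i$, $i<n$, is equal to $\epsilon$,
$1-b\epsilon$ or $1$. Thus $\sigma'\in U(\EE')$. Rotations preserve stable
objects, so they join $\sigma$ to $\sigma'$ inside $\Geo(X)$.
\end{proof}

\subsection{The infinite fibre}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Suppose that the member $E_s$ of the given collection is a line bundle. By
Serre duality,
$(E_{s+1}\otimes\omega_X,\ldots,E_n\otimes\omega_X,E_0,\ldots,E_s)$ is a
collection as well. So we may assume that $s=n$.

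Take $\EE_k$ and $\lambda$ from Section \ref{subsec:seq}. Since $n\geq3$, the
mutations leading from $\EE$ to $\EE_k$ do not involve $E_n$. In particular,
the first $n$ members of $\EE_k$ span a sublattice $\kn'\subset\kn(X)$ which is
independent of $k$. As $d_n=1$, we have $\kn(X)=\kn'\oplus\ZZ[\ko_x]$. Define
\[
Z|_{\kn'}=-\lambda|_{\kn'},\qquad Z(\ko_x)=\ii .
\]
For every $k\geq0$, the first $n$ simple objects of $\ka_k$ are sent to
$\RR_{<0}$, and $\im Z(E_n)=1$. So $\sigma_k=(Z,\ka_k)$ is a stability
condition in which $\ko_x$ has phase $1/2$. For $i<n$ its numbers $\theta_i$
are values of $\lambda$ on simple objects, hence $\sigma_k\in U(\EE_k)$. The
$\sigma_k$ are distinct by Proposition \ref{prop:lambda}. By Lemma \ref{lem:U}
and Proposition \ref{prop:conn}, they lie in one connected component of
$\Geo(X)$.
\end{proof}

\begin{ex}\label{ex:P3}
For the collection $(\ko(-3),\ko(-2),\ko(-1),\ko)$ on $\PP^3$ we have
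$\mu=2+\sqrt3$ and
\[
h_k=(5-8/\sqrt3)\,\mu^k+(5+8/\sqrt3)\,\mu^{-k}.
\]
Thus $h_k\mu^{-k}\leq4\mu^{-1}<2$ for $k\geq1$, and we can take
\[
Z(\ko(-3))=1,\quad Z(\ko(-2))=2-\sqrt3,\quad Z(\ko(-1))=2,\quad Z(\ko_x)=\ii .
\]
The heart of $\sigma_0$ is generated by $\ko(-3)[3]$, $\Omega^1(-1)[2]$,
$\ko(-2)[1]$ and $\ko$. The line bundle $\ko(-2)$ is stable of phase $0$ in
$\sigma_0$ and stable of phase $-2$ in $\sigma_1$.

A $\GL$-translate of one of the double-tilted stability conditions of
\cite{BMS,WZ} is determined by its central charge and the phase of $\ko_x$. So
at most one of the $\sigma_k$ is of this form.
\end{ex}

\begin{remark}
The geometric locus is open in the stability manifold
(\cite[Prop.\ 9.4]{Br2}). By Bridgeland's deformation theorem, for every $N$
there is therefore a non-empty open set of central charges each of which
belongs to at least $N$ geometric stability conditions with a common phase of
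points. In particular, the fibres of \eqref{eq:map} are unbounded in size even
for generic central charges, and for rational ones.
\end{remark}

\section{Contractions of ruled divisors}\label{sec:contr}

We now place the hearts $\ka_k$ of $\PP^n$ inside the derived category of a
larger variety. Here $n=2$ is allowed, because the points of $\PP^n$ only have
to lie in these hearts and need not be stable.

Let $Y$ be a smooth projective variety of dimension $n+2\geq4$. Let $j:D\to Y$
be the inclusion of a smooth divisor which is a $\PP^1$-bundle
$\rho:D\to\PP^n$, with a relative hyperplane bundle $\ko_D(1)$. Define
\[
\Phi:\Db(\PP^n)\longrightarrow\Db(Y),\qquad
\Phi(A)=j_*(\rho^*A\otimes\ko_D(-1))[1].
\]
Let $\pi:Y\to X$ be a morphism to a projective variety. We make the following
assumptions.
\begin{itemize}
\item[(C1)] The fibres of $\pi$ have dimension at most one and
$R\pi_*\ko_Y=\ko_X$. The coherent sheaves killed by $R\pi_*$ are exactly the
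sheaves $\Phi(A)[-1]$, with $A$ a coherent sheaf on $\PP^n$.
\item[(C2)] The line bundles $\ko_D(1)$ and $\rho^*\ko(1)$ extend to $Y$.
\item[(C3)] Either $\Phi$ is fully faithful or $\omega_Y\cong\ko_Y$.
\end{itemize}

\begin{thm}\label{thm:contr}
Under these assumptions, there are geometric stability conditions $\tau_k$,
$k\geq0$, on $Y$ with a common central charge and with skyscraper sheaves of
phase $1/2$. They belong to infinitely many orbits of the group of
autoequivalences of $\Db(Y)$.
\end{thm}

\subsection{Hearts on the kernel}

Let $\kk$ be the category of complexes on $Y$ with coherent cohomology,
possibly unbounded, which are killed by $\pi_*$. Put
$\kk^{\rm b}=\kk\cap\Db(Y)$. We write $\D^{\leq r}$ and $\D^{\geq r}$ for the
standard $t$-structure. Since $R^2\pi_*=0$, a complex lies in $\kk$ if and only
if its cohomology sheaves do. By (C1), every object of $\kk^{\rm b}$ is then an
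iterated extension of objects in the image of $\Phi$. So we can apply the
following result.

\begin{lem}[{\cite[Lemma 2.11]{MMS}}]\label{lem:MMS}
Let $\Phi:\kt\to\kt'$ be an exact functor whose image generates $\kt'$ under
extensions, and let $\ka$ be the heart of a bounded $t$-structure on $\kt$.
Assume that $\Phi$ is full on $\ka$ and that $\Hom^{<0}(\Phi A,\Phi B)=0$ for
$A,B\in\ka$. Then the extension closure of $\Phi(\ka)$ is the heart of a
bounded $t$-structure on $\kt'$.
\end{lem}

\begin{lem}\label{lem:kernel}
For any collection $\EE$ on $\PP^n$, the extension closure $\kb(\EE)$ of
$\Phi(\ka(\EE))$ is the heart of a $t$-structure on $\kk$, which is bounded on
$\kk^{\rm b}$ and satisfies
\begin{equation}\label{eq:compare}
\kk\cap\D^{\leq-n-1}\subseteq\kk^{\leq0}\subseteq\D^{\leq-1},\qquad
\kk\cap\D^{\geq-1}\subseteq\kk^{\geq0}\subseteq\D^{\geq-n-1}.
\end{equation}
\end{lem}

\begin{proof}
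The hypotheses of Lemma \ref{lem:MMS} are clear if $\Phi$ is fully faithful.
If $\omega_Y$ is trivial, the normal bundle of $D$ is $\omega_D$, and
$\rho_*\omega_D=\omega_{\PP^n}[-1]$. The standard triangle for $j^*j_*$ then
gives a triangle
\[
\RHom(A,B)\to\RHom(\Phi A,\Phi B)\to\RHom(A,B\otimes\omega_{\PP^n})[-2].
\]
The $r$-th cohomology of the last term is dual to $\Hom^{n+2-r}(B,A)$. For
$A,B\in\ka(\EE)$ and $r\leq1$, it vanishes by \eqref{eq:ext}. So in both cases
$\kb(\EE)$ is the heart of a bounded $t$-structure on $\kk^{\rm b}$.

The objects of $\kb(\EE)$ have cohomology sheaves in degrees
$-n-1,\ldots,-1$. This gives the two right-hand inclusions of
\eqref{eq:compare} in $\kk^{\rm b}$, and the other two follow by taking
orthogonals. To extend the $t$-structure to $\kk$, fix $N\gg0$. Let
$\kk^{\leq0}$ be the extension closure of $(\kk^{\rm b})^{\leq0}$ and
$\kk\cap\D^{<-N}$, and let $\kk^{\geq1}$ be that of $(\kk^{\rm b})^{\geq1}$ and
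$\kk\cap\D^{>N}$. These categories are orthogonal and satisfy
\eqref{eq:compare}. Truncation triangles are obtained by filtering an object by
its standard truncations in degrees $<-N$, $[-N,N]$ and $>N$, and then
truncating the middle piece in $\kk^{\rm b}$.
\end{proof}

Let $\EE_k$ and $\lambda$ be as in Lemma \ref{lem:uniform}, and put
$\kb_k=\kb(\EE_k)$. We also need a reference heart $\kb_\circ$, which we attach
to the collection $(\Omega^n(n),\ldots,\Omega^1(1),\ko)$. The subscripts $k$
and $\circ$ indicate which $t$-structure is meant. By \eqref{eq:compare},
\begin{equation}\label{eq:dist}
\kk_k^{\leq0}\subseteq\kk_\circ^{\leq n},\qquad
\kk_k^{\geq0}\subseteq\kk_\circ^{\geq-n},
\end{equation}
and the same holds with $k$ and $\circ$ exchanged.

For $0\leq l\leq n$, use (C2) to choose a line bundle on $Y$ extending
$\rho^*\ko(l)\otimes\ko_D(-1)$, and let $P_l$ be its shift by $[1]$. By Bott's
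formula,
\[
\RHom(P_l,\Phi(\Omega^s(s)[s]))=\RHom(\ko(l),\Omega^s(s)[s])\qquad(0\leq s\leq n)
\]
is $\CC$, placed in degree $0$, if $l=s$, and vanishes otherwise. Setting
$P=\bigoplus P_l$, we obtain
\begin{equation}\label{eq:length}
{\rm length}\,H^r_\circ(K)=\dim\Hom^r(P,K)\qquad(K\in\kk).
\end{equation}
Pairing with the $P_l$ and with $\ko_Y$ also shows that $\Phi$ embeds
$\kn(\PP^n)$ into $\kn(Y)$ and that $[\ko_y]$ is not in the real span of the
image. We can therefore extend $\lambda$ to a homomorphism
\[
\lambda:\kn(Y)\to\RR\quad\text{with}\quad\lambda(\ko_y)=0 .
\]
It is positive on the non-zero objects of every $\kb_k$, and formula
\eqref{eq:ell} defines a subadditive function $\ell_k$ on $\kk^{\rm b}$. Since
$\Phi(\ka_k)\subseteq\kb_k$, we have $\ell_k(\Phi A)=\ell_k(A)$. Applying Lemma
\ref{lem:uniform} to the bundles $\Omega^s(s)$, we find a constant $C_0$,
independent of $k$, such that
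\begin{equation}\label{eq:C0}
\ell_k(K)\leq C_0\sum_r{\rm length}\,H^r_\circ(K)\qquad(K\in\kk^{\rm b}).
\end{equation}

\subsection{Gluing}

Choose a stability condition $(Z_X,\ka_X)$ on $X$ as in Theorem
\ref{thm:exist}, and denote its mass by $m$. Only countably many phases occur,
and an element of $\GL$ changes masses by a bounded factor. So we may assume
that $\ko_x\in\ka_X$, that $Z_X(\ko_x)=\ii$, and that no object is semistable
of phase $1$. Then $\im Z_X>0$ on the non-zero objects of $\ka_X$.

\begin{lem}\label{lem:massHom}
The objects of $\ka_X$ have cohomology sheaves in a fixed finite range of
degrees. For $A\in\Db(Y)$ and $r\in\ZZ$ there is a constant $C$ such that
\[
\dim\Hom^r(A,\pi^*G)+\dim\Hom^r(A,\pi^!G)\leq C\,m(G)\qquad(G\in\ka_X).
\]
\end{lem}

\begin{proof}
Let $B$ be a perfect complex on $X$ and let $\omega_X^\bullet$ be the dualizing
complex. The space $\Hom^r(B,G)$ is dual to
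$\Hom^{-r}(G,B\otimes\omega_X^\bullet)$. Both $B$ and
$B\otimes\omega_X^\bullet$ are bounded with respect to $\ka_X$, so this space
vanishes for $r$ outside a finite range independent of $G\in\ka_X$. Embed $X$
into $\PP^N$ and take $B=\ko_X\oplus\cdots\oplus\ko_X(N)$. Beilinson's spectral
sequence then gives the first assertion.

The two spaces in the second assertion are $H^r(X,\pi_*(A^\vee)\otimes G)$ and
$\Hom^r(\pi_*A,G)$. Resolve $\pi_*(A^\vee)$ and $\pi_*A$ by bounded above
complexes of vector bundles. By the first assertion, we can discard the terms
below some degree, independent of $G$, without changing these spaces. The
remaining complexes are perfect, and Theorem \ref{thm:exist} applies.
\end{proof}

When $X$ is singular, $\pi^*$ and $\pi^!$ do not preserve boundedness. For this
reason we introduce the category $\kd$ of complexes $F$ on $Y$, with coherent
cohomology, such that $\pi_*F$ is bounded. The functor $\pi_*:\kd\to\Db(X)$ has
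kernel $\kk$, and its adjoints $\pi^*$ and $\pi^!$ are fully faithful because
$\pi_*\ko_Y=\ko_X$. Thus we have a recollement. The left and right adjoints
$i^*$ and $i^!$ of the inclusion of $\kk$ fit into triangles
\begin{equation}\label{eq:recoll}
\pi^*\pi_*F\to F\to i^*F,\qquad i^!F\to F\to\pi^!\pi_*F .
\end{equation}
By \cite[Thm.\ 1.4.10]{BBD} there is a $t$-structure on $\kd$ with heart
\[
\kc_k=\{F\in\kd:\ \pi_*F\in\ka_X,\ i^*F\in\kk_k^{\leq0},\ i^!F\in\kk_k^{\geq0}\},
\]
for which $\pi_*$ is $t$-exact.

The functor $\pi^*$ preserves $\D^{\leq0}$, and $\pi^!$ sends $\D^{\geq0}$ to
$\D^{\geq-1}$. By Lemma \ref{lem:massHom}, \eqref{eq:compare} and
\eqref{eq:recoll}, the objects of $\kc_k$ therefore have cohomology sheaves in
a finite range of degrees which is independent of $k$. Conversely, if
$F\in\Db(Y)$, then $i^*F$ is bounded above and $i^!F$ is bounded below, so $F$
is bounded for the glued $t$-structure. Hence $\kc_k$ is the heart of a bounded
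$t$-structure on $\Db(Y)$. An object $F\in\Db(Y)$ belongs to it exactly when
$\pi_*F\in\ka_X$ and
\[
\Hom^{<0}(F,\kb_k)=\Hom^{<0}(\kb_k,F)=0 .
\]

The kernel of the exact functor $\pi_*:\kc_k\to\ka_X$ is $\kb_k$. Call
$F\in\kc_k$ \emph{torsion-free} if it has no non-zero subobject in $\kb_k$, or
equivalently if $i^!F\in\kk_k^{\geq1}$. Every $F\in\kc_k$ has a largest
subobject in $\kb_k$, namely $H^0_k(i^!F)$, and the quotient is torsion-free.
Moreover, every subobject $G'$ of $G=\pi_*F$ is the direct image of a subobject
of $F$: take the kernel of the natural map from $F$ to the zeroth
$\kc_k$-cohomology of $\pi^!(G/G')$.

\begin{lem}\label{lem:sky}
For all $k$ and all $y\in Y$, the sheaf $\ko_y$ is a torsion-free object of
$\kc_k$.
\end{lem}

\begin{proof}
We have $\pi_*\ko_y\in\ka_X$. The category $\kb_k$ is generated under
extensions by objects $j_*V[s]$, with $V$ a vector bundle on $D$ and
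$1\leq s\leq n+1$. Since $s\geq1$, we have $\Hom^{\leq0}(j_*V[s],\ko_y)=0$. The
sheaf $j_*V$ is Cohen--Macaulay of dimension $n+1$, so $\Hom^r(\ko_y,j_*V)=0$
for $r<n+1$. Hence $\Hom^{<0}(\ko_y,j_*V[s])=0$.
\end{proof}

\subsection{The uniform estimate}

The class of a torsion-free object is controlled by the mass of its direct
image. What matters for us is that the bound on $\lambda$ does not depend on
$k$.

\begin{prop}\label{prop:estimate}
There are positive constants $M$, independent of $k$, and $M_k$ such that every
torsion-free $F\in\kc_k$ satisfies
\[
|\lambda(F)|\leq M\,m(\pi_*F),\qquad\|[F]\|\leq M_k\,m(\pi_*F).
\]
\end{prop}

\begin{proof}
Put $G=\pi_*F$, and let $T=i^*\pi^!G$, the cone of $\pi^*G\to\pi^!G$. In this
proof the constants $C_1,C_2,C_3$ do not depend on $F$ or $k$. By
\eqref{eq:length} and Lemma \ref{lem:massHom},
\begin{equation}\label{eq:T}
{\rm length}\,H^r_\circ(T)\leq C_1(r)\,m(G)\qquad(r\in\ZZ).
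\end{equation}
Applying $i^*$ to the second triangle in \eqref{eq:recoll}, we get a triangle
\[
i^!F\to i^*F\to T,\qquad\text{with }i^!F\in\kk_k^{\geq1}\text{ and }
i^*F\in\kk_k^{\leq0}.
\]
By \eqref{eq:dist} we have $i^!F\in\kk_\circ^{\geq1-n}$. So
$\tau_\circ^{<-n}i^*F\to\tau_\circ^{<-n}T$ is an isomorphism.

Let $K=\tau_\circ^{\geq-n}i^*F$, which lies in $\kk_\circ^{[-n,n]}$ by
\eqref{eq:dist}. Complete the composition $F\to i^*F\to K$ to a triangle
$F_\circ\to F\to K$ in $\Db(Y)$. The octahedral axiom gives triangles
\begin{equation}\label{eq:two}
\pi^*G\to F_\circ\to\tau_\circ^{<-n}T,\qquad
i^!F\to K\to\tau_\circ^{\geq-n}T .
\end{equation}
We bound the two terms of $[F]=[F_\circ]+[K]$ separately.

Fix $A\in\Db(Y)$. The cohomology sheaves of $F$ and $K$, hence those of
$F_\circ$, lie in a fixed finite range of degrees. So $\Hom^r(A,F_\circ)$
vanishes for $r$ outside a fixed finite set. For each such $r$, only a fixed
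finite set of the objects $H^s_\circ(T)$ contributes to
$\Hom^r(A,\tau_\circ^{<-n}T)$. The first triangle in \eqref{eq:two}, Lemma
\ref{lem:massHom} and \eqref{eq:T} now bound $|\chi(A,F_\circ)|$ by a fixed
multiple of $m(G)$. Letting $[A]$ run through a basis of $\kn(Y)$, we obtain
\begin{equation}\label{eq:F0}
\|[F_\circ]\|\leq C_2\,m(G).
\end{equation}

The object $K$ is the cone of $\tau_\circ^{<-n}i^*F\to i^*F$. Both terms lie in
$\kk_k^{\leq0}$, the first by \eqref{eq:dist}, so $H^r_k(K)=0$ for $r>0$. For
$r\leq0$ we have $H^r_k(i^!F)=0$, and the second triangle in \eqref{eq:two}
gives a monomorphism
\[
H^r_k(K)\hookrightarrow H^r_k(\tau_\circ^{\geq-n}T)
=H^r_k(\tau_\circ^{[-n,n]}T).
\]
The equality holds because $\tau_\circ^{>n}T\in\kk_k^{\geq1}$, again by
\eqref{eq:dist}. From \eqref{eq:C0} and \eqref{eq:T} we conclude that
\begin{equation}\label{eq:K}
\ell_k(K)\leq\ell_k(\tau_\circ^{[-n,n]}T)\leq C_3\,m(G).
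\end{equation}

Finally, $|\lambda(K)|\leq\ell_k(K)$. Also $\|[K]\|$ is at most $\ell_k(K)$
times a constant depending only on $k$, since $\kb_k$ is the extension closure
of finitely many objects on which $\lambda$ is positive. Both assertions follow
from \eqref{eq:F0} and \eqref{eq:K}.
\end{proof}

\subsection{The stability conditions}

For $0<t\leq1/(4M)$ consider the central charge
\[
Z=Z_X\circ\pi_*-t\lambda:\ \kn(Y)\to\CC .
\]
By Proposition \ref{prop:estimate}, for all $k$ and all torsion-free
$F\in\kc_k$,
\begin{equation}\label{eq:quarter}
|Z(F)-Z_X(\pi_*F)|\leq tM\,m(\pi_*F)\leq\tfrac14m(\pi_*F).
\end{equation}

\begin{prop}\label{prop:stab}
For every $k\geq0$, the pair $\tau_k=(Z,\kc_k)$ is a stability condition.
\end{prop}

\begin{proof}
Let $0\neq F\in\kc_k$. If $\pi_*F\neq0$, then $\im Z(F)>0$. Otherwise
$F\in\kb_k$ and $Z(F)=-t\lambda(F)<0$. So $Z(F)\in\HH$, and the objects of
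phase $1$ are the non-zero objects of $\kb_k$.

\smallskip

\noindent{\sc Harder--Narasimhan filtrations.} The largest subobject of $F$ in
$\kb_k$ is zero or semistable of phase $1$, while non-zero subobjects of a
torsion-free object have smaller phase. So we may assume that $F$ is
torsion-free. Let $\psi<1$ be the largest phase of an HN-factor of $G=\pi_*F$.
If $F'\subseteq F$, the HN-factors of $G'=\pi_*F'\subseteq G$ have phases in
$(0,\psi]$. A complex number $z$ of such a phase satisfies
$|z|\leq\re z+\tan(\pi\psi/2)\im z$. Summing over the factors and using
\eqref{eq:quarter}, we find
\[
\tfrac34m(G')\leq\re Z(F')+\tan(\pi\psi/2)\im Z_X(G).
\]
An upper bound on $\re Z(F')$ thus bounds $m(G')$, and by Proposition
\ref{prop:estimate} it leaves only finitely many classes $[F']$. This proves
\eqref{eq:HN}.

\smallskip

\noindent{\sc Support property.} The property holds for objects of $\kb_k$, as
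observed at the end of the previous proof. Any other semistable $F\in\kc_k$ is
torsion-free. Put $w=Z(F)$ and $G=\pi_*F$, and consider the real linear function
\[
h(z)=\re z-\frac{\re w}{\im w}\,\im z,\qquad\text{so that}\qquad
z=h(z)+\frac{\im z}{\im w}\,w .
\]
Let $0=G_0\subset\cdots\subset G_s=G$ be the HN-filtration of $G$, and put
$z_r=Z_X(G_r)$. Each $G_r$ is the direct image of a subobject $F'$ of $F$, and
$h(Z(F'))\geq0$ because $F$ is semistable. By \eqref{eq:quarter},
\[
h(z_0)=0,\qquad h(z_r)\geq-\tfrac14m(G),\qquad h(z_s)\leq\tfrac14m(G).
\]
The phases of the $z_r-z_{r-1}$ decrease, so the sequence $h(z_r)$ first
decreases and then increases. Its total variation is therefore at most
$\frac34m(G)$. Since $\im z_s=\im w$, we get
\[
m(G)=\sum_r|z_r-z_{r-1}|\leq\tfrac34m(G)+|w| .
\]
Hence $\|[F]\|\leq M_k\,m(G)\leq4M_k|Z(F)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contr}]
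By the support property on $X$, the objects of mass at most $4/3$ have only
finitely many classes. Choose $\delta>0$ smaller than every positive value of
$\re Z_X$ on these classes, and take $t$ so small that also
$\frac43tM\leq\delta$. This choice does not depend on $k$.

By Lemma \ref{lem:sky}, $\ko_y$ is a torsion-free object of $\kc_k$, and
$Z(\ko_y)=\ii$. Suppose that it is not stable. Then it has a non-zero proper
subobject $F'$ with $\re Z(F')\leq0$. Put $G'=\pi_*F'\subseteq\ko_{\pi(y)}$. We
have $G'\neq0$ because $\ko_y$ is torsion-free. We also have
$G'\neq\ko_{\pi(y)}$, since otherwise $\ko_y/F'$ would be a non-zero object of
$\kb_k$ and $\re Z(F')$ would be positive.

As $\ko_{\pi(y)}$ is stable, the HN-factors of $G'$ have phases in $(0,1/2)$.
It follows that $\re Z_X(G')>0$ and $m(G')\leq\re Z_X(G')+1$. On the other
hand, \eqref{eq:quarter} gives
\[
\re Z_X(G')\leq tM\,m(G')\leq\tfrac14m(G').
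\]
So $m(G')\leq4/3$ and $0<\re Z_X(G')\leq\delta$, against the choice of
$\delta$. Thus every $\tau_k$ is geometric, with points of phase $1/2$.

The infimum of $|Z(F)|$ over the $\tau_k$-semistable objects $F$ is positive by
the support property, and it depends only on the orbit of $\tau_k$ under
autoequivalences. The object $\Phi(F_k[n])\in\kb_k$ shows that it is at most
$t\mu^{-k}$. Since $\mu>1$, infinitely many orbits occur.
\end{proof}

\subsection{Blow-ups and Calabi--Yau manifolds}

It remains to check (C1)--(C3) in the two situations of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $n+2$ be the dimension of the given variety, and let $X$ be its blow-up at
a point. A hyperplane $W\cong\PP^n$ of the exceptional divisor has codimension
two in $X$. Let $\pi:Y\to X$ be the blow-up along $W$, with exceptional divisor
$D$ and $\ko_D(1)=\ko_Y(-D)|_D$. By Orlov's formula \cite{Or}, $\Phi$ is fully
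faithful with image $\kk^{\rm b}$. Since $\Phi[-1]$ is exact for the standard
$t$-structures, (C1) and (C3) hold. The ideal sheaf of the first exceptional
divisor restricts to $\ko_W(1)$, which gives (C2). Now apply Theorem
\ref{thm:contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Put $B=\PP^1\times\PP^n$. The fibration $f:Y\to B$ is given by
$y^2z=x^3+axz^2+bz^3$, where $a$ and $b$ are general sections of
$\omega_B^{-4}$ and $\omega_B^{-6}$. The variety $Y$ is smooth with trivial
canonical bundle, and the fibres of $f$ are irreducible. Let $D\cong B$ be the
zero section, whose normal bundle is $\omega_B$. Let $\rho$ be its projection to
$\PP^n$, and put $L=f^*\ko(1,0)$ and $\ko_D(1)=L|_D$. Conditions (C2) and (C3)
are clear.

The divisor $3(D-f^*K_B)$ is base point free: the section $y$ does not vanish on
$D$, and the sections $z\cdot H^0(\omega_B^{-3})$ have no common zero outside
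$D$. This divisor has degree zero exactly on the curves contained in $D$. Hence
\[
H=\ko_Y(D)\otimes f^*\ko(2,n+2)
\]
is semiample, and has degree zero exactly on the fibres of $\rho$. In
particular it is big. By the base point free theorem (\cite[Thm.\ 3.3]{KM}),
$H$ is the pull-back of an ample line bundle under a birational morphism
$\pi:Y\to X$ onto a normal projective variety. The fibres of $\pi$ of positive
dimension are those of $\rho$. Since $\omega_Y$ is trivial, the
Grauert--Riemenschneider theorem gives $R\pi_*\ko_Y=\ko_X$. The morphism
$Y\to\PP^n$ factors through $X$, so
\begin{equation}\label{eq:ideal}
\ko_Y(-D)\cong L^{2}\otimes\pi^*N
\end{equation}
for a line bundle $N$ on $X$.

The restriction $\pi|_D$ is the composition of $\rho$ with a finite morphism.
So a coherent sheaf on $D$ is killed by $R\pi_*$ if and only if it is killed by
$R\rho_*$, that is, if and only if it has the form $\rho^*A\otimes\ko_D(-1)$. To
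finish the proof of (C1), we show that any coherent sheaf $K$ on $Y$ with
$R\pi_*K=0$ is an $\ko_D$-module. In this last step pull-backs are not derived.

The natural morphism $Y\to X\times\PP^1$ is finite. The direct image of $K$
under it has zero derived direct image on $X$, so it has the form
$A'\boxtimes\ko(-1)$ for a coherent sheaf $A'$ on $X$. Therefore $K$ is a
quotient of $\pi^*A'\otimes L^{-1}$. By \eqref{eq:ideal}, the subsheaf
$\ko_Y(-D)\cdot K$ is a quotient of $\pi^*(A'\otimes N)\otimes L$. As $L$ is
generated by two sections, it is also a quotient of
$\pi^*(A'\otimes N)^{\oplus2}$. But every map from the latter sheaf to $K$ is
zero, because $\pi_*K=0$. Hence $\ko_Y(-D)\cdot K=0$, and Theorem
\ref{thm:contr} applies.
\end{proof}

\end{document}
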